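\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\proofstep}[2]{\par\addvspace{0.6\baselineskip}%
  \noindent\textbf{Step~#1. #2}\enspace\ignorespaces}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1}\enspace\ignorespaces}

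\title[Bilinear ergodic averages by convexity]{A convexity proof of pointwise
convergence for two commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recent theorem that, for commuting
measure-preserving maps $S,Q$ of a probability space, the averages
$$
 \frac1N\sum_{n=1}^N F(S^nx)G(Q^nx)
$$
have a limit almost everywhere whenever $F\in L^p$, $G\in L^q$ and
$1/p+1/q\le1$.

The earlier proofs study a matrix energy with Gaussian weights. We evaluate
that energy on unweighted finite matrices of triadic size and obtain the
required monotonicity from Jensen's inequality and two permutations of a set
of digits. No heat flow, transference argument or density theorem for kernels
is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{History and motivations}

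Two commuting measure-preserving maps $S,Q$ of a probability space
$(X,\cB,\mu)$ give rise to the bilinear averages
\begin{equation}\label{eq:averages}
 B_N(F,G)(x)=\frac1N\sum_{n=1}^N F(S^nx)G(Q^nx).
\end{equation}
This paper is about their limit as $N\to\infty$ at almost every point $x$.

Averages of this kind underlie the multidimensional Szemer\'edi theorem of
Furstenberg and Katznelson~\cite{FK}. Their convergence in norm is due to
Conze and Lesigne~\cite{CL}, and Tao~\cite{Tao} extended it to any number of
commuting maps. Durcik, Kova\v c, \v Skreb and Thiele~\cite{DKST} quantified
the bilinear case by a norm-variation estimate. Pointwise convergence was long
known only under extra hypotheses. Bourgain~\cite{Bourgain} proved it when $S$
and $Q$ are powers of one transformation, and Donoso and Sun~\cite{DS} proved
it for distal systems.

The general case became accessible through OpenAI's work on the triangular
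Hilbert transform \cite{OAIMax,OAIAnnular}. There a cyclic product of three
matrices is controlled by the energies $\tr(R^*R)^{3/2}$, where $R$ is formed
from two neighboring matrices, and the total energy is dissipated by a
Gaussian heat flow. In the dyadic model, where addition has no carries,
Jensen's inequality can replace the heat flow~\cite{OAIDyadic}.

Pointwise convergence of \eqref{eq:averages} was then established in a Lean
formalization by van Doorn, Durcik, Roos, Slav\'ikov\'a and
Thiele~\cite{Lean}, and in a paper of Guo, Xiao and Zhang~\cite{GXZ}. Both
works combine matrix energies with Gaussian estimates. Our purpose is to show
that Jensen's inequality is enough on the integers too.

\subsection{Main result}

We reprove the main theorem of \cite{GXZ} in its full range. The maps need not
be invertible or ergodic, and the probability space is arbitrary.

\begin{theorem}\label{thm:main}
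Suppose that $S$ and $Q$ are commuting measure-preserving transformations of a
probability space $(X,\cB,\mu)$, and that $p,q\in[1,\infty]$ satisfy
$1/p+1/q\le1$. If $F\in L^p(\mu)$ and $G\in L^q(\mu)$, then
$B_N(F,G)(x)$ has a finite limit as $N\to\infty$ for almost every $x$.
\end{theorem}

Beyond linear algebra and basic measure theory, the proof uses Kolmogorov's
extension theorem, to reduce to invertible maps, and Birkhoff's theorem, to
pass to unbounded inputs.

\subsection{Proof outline of the main result}

Take $F,G$ bounded. Let $u_N(d)$ be the mean of $F(S^nx)G(Q^nx)$ against a
threefold convolution of intervals of length $N$, centered at $n=dN$, and let
$\Delta$ be the difference operator in $d$.

\proofstep{1}{Three matrix inequalities.}
Up to a linear term, $\tr P^{3/2}$ is a superposition of the functions
$-\log\det(I+tP)$. This yields two convexity statements and bounds a cyclic
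trace by three midpoint Jensen gaps. The tangent inequality for $\tr P^{3/2}$
controls the effect of changing matrix entries.

\proofstep{2}{An energy that decreases.}
From $F$, $G$ and a test function $H$ we build three $N\times N$ matrices with
expected energy $\cE_N(H)\ge0$. For odd $m>2|d|+1$ we prove
$$
 \left|\int H\,\Delta^3u_N(d)\,d\mu\right|
       \le m^3\bigl(\cE_N(H)-\cE_{mN}(H)\bigr).
$$
Splitting the rows into $m$ blocks creates an offset between the three index
intervals, which is absent in the dyadic model. Splitting the columns along a
suitable permutation creates an offset with the same distribution. Comparing
the two splittings removes it. This is the main new step.

\proofstep{3}{Stop the test function.}
We switch $H$ off at the scale where a partial sum of
$\sum_j\Delta^3u_{3^j}(d)$ is largest. If $|H|\le\delta$, the partial sum is
detected with weight $\delta$, while the switch costs only $O(\delta^2)$ in
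energy. It follows that the series converges almost everywhere.

\proofstep{4}{Return to the forward averages.}
A bounded sequence with vanishing third differences is constant. Together with
Step~3, this forces $u_{3^j}(d)$ to tend to a limit independent of $d$, which
is then the limit of $B_N(F,G)$.

\subsection*{Structure of the paper}
After the preliminaries of Section~\ref{sec:preliminaries}, the four steps
occupy Sections~\ref{sec:matrix}--\ref{sec:recovery} in order.
Section~\ref{sec:integrable} assembles the proof of Theorem~\ref{thm:main}. A
closing note identifies the sources of the ideas and compares the proofs.

\section{Preliminaries}\label{sec:preliminaries}

For odd $N\ge1$, the centered interval $J_N=\{i\in\Z:|i|<N/2\}$ has $N$
elements. The symbol $\avg$ denotes the uniform average over a finite set, and
$\Delta u(d)=u(d+1)-u(d)$.

Matrices are finite and real. We write $R^*$ for the transpose,
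$[W\ V]$ for two matrices placed side by side, and $\|\cdot\|_\op$,
$\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. Symmetric matrices
are ordered as quadratic forms. Since inversion reverses this order,
$0\le P\le P'$ and $t>0$ imply
\begin{equation}\label{eq:resolvent}
 (I+tP')^{-1}\le(I+tP)^{-1},\qquad P(I+tP)^{-1}\le P'(I+tP')^{-1}.
\end{equation}
Since a product of two positive semidefinite matrices has nonnegative trace,
every symmetric $Z$ satisfies
\begin{equation}\label{eq:trace-order}
 0\le\tr(ZY_1ZY_2)\le\tr(ZY_1'ZY_2')
 \qquad(0\le Y_1\le Y_1',\ \ 0\le Y_2\le Y_2').
\end{equation}

We use Birkhoff's theorem in the following form.

\begin{theorem}[Birkhoff \cite{Birkhoff}; see {\cite[Section~1.6]{Walters}}]
\label{thm:birkhoff}
If $T$ preserves a probability measure $\mu$ and $f\in L^1(\mu)$, then
$N^{-1}\sum_{n=1}^Nf\circ T^n$ converges almost everywhere to an integrable
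function with the same integral as $f$.
\end{theorem}

\section{Finite matrix estimates}\label{sec:matrix}

\subsection{Matrix energies}

For $P\ge0$ and $t>0$, set
$$
 \Phi(P)=\frac{2\pi}3\tr P^{3/2},\qquad
 \phi_t(P)=\frac{t\tr P-\log\det(I+tP)}{t^2}.
$$
An integration by parts shows that
$\int_0^\infty(s-\log(1+s))s^{-5/2}\,ds=2\pi/3$. Applying this to each
eigenvalue gives
\begin{equation}\label{eq:superposition}
 \Phi(P)=\int_0^\infty\phi_t(P)\,\frac{dt}{\sqrt t}.
\end{equation}
The energy of a rectangular matrix $R$ is
$$
 \Psi(R)=\Phi(RR^*)=\Phi(R^*R).
$$

\begin{lemma}\label{lem:convex}
The functions $\Phi(P)$ and $2\Phi(P_1)+2\Phi(P_2)-\Phi(P_1+P_2)$ are convex on
positive semidefinite matrices and on pairs of them, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:superposition} we may replace $\Phi$ by $\phi_t$. The second
derivative of $\phi_t$ at $P$ in a symmetric direction $Z$ is
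$$
 \beta_P(Z)=\tr\bigl(Z(I+tP)^{-1}Z(I+tP)^{-1}\bigr).
$$
By \eqref{eq:resolvent} and \eqref{eq:trace-order}, this quadratic form is
nonnegative and decreases as $P$ increases. The first fact is the convexity of
$\phi_t$. Together they give
$$
 \beta_{P_1+P_2}(Z_1+Z_2)
 \le2\beta_{P_1+P_2}(Z_1)+2\beta_{P_1+P_2}(Z_2)
 \le2\beta_{P_1}(Z_1)+2\beta_{P_2}(Z_2),
$$
which is the convexity of the second function.
\end{proof}

\begin{lemma}\label{lem:change}
Let $0<\delta\le1$. Suppose that the $N\times N$ matrices $W,W'$ have entries
of modulus at most $\delta/N$, and that the $N\times N$ matrix $V$ has entries
of modulus at most $1/N$. Then
$$
 \bigl|\Psi([W\ V])-\Psi([W'\ V])\bigr|
       \le\frac{9\delta}N\sum_{i,j}|W_{ij}-W'_{ij}|.
$$
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the positive semidefinite square roots of $P=WW^*+VV^*$ and
$P'=W'W'^*+VV^*$. The inequality
$$
 0\le\tr\bigl((U-U')^2(U+2U')\bigr)=\tr(U^3-3UU'^2+2U'^3)
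$$
rearranges to
$$
 \Phi(P)-\Phi(P')\le\pi\tr\bigl(U(P-P')\bigr)
       =\pi\tr\bigl(U(W+W')(W-W')^*\bigr).
$$
Row $i$ of $U$ has length $\sqrt{P_{ii}}\le\sqrt{2/N}$, and every column of
$W+W'$ has length at most $2\delta/\sqrt N$. So the entries of $U(W+W')$ have
modulus at most $2\sqrt2\,\delta/N$. As $2\sqrt2\,\pi<9$, this is one of the
two required inequalities. Exchanging $W$ and $W'$ gives the other.
\end{proof}

\subsection{The cyclic trace}

For a symmetric $D$ with $\|D\|_\op\le1$, define the midpoint gap
$$
 \Gamma(R,D)=\tfrac12\Phi\bigl(R^*(I+D)R\bigr)
       +\tfrac12\Phi\bigl(R^*(I-D)R\bigr)-\Phi(R^*R).
$$
From now on, the index $v$ is read modulo $3$.

\begin{lemma}\label{lem:trace}
Let $W_v$ and $D_v$ be square matrices of one size, with $D_v$ symmetric and
$\|D_v\|_\op\le1$. With $R_v=[W_v\ W_{v-1}^*]$,
$$
 |\tr(D_0W_0D_1W_1D_2W_2)|\le\sum_{v}\Gamma(R_v,D_v).
$$
\end{lemma}

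\begin{proof}
\proofpart{A lower bound for the gap.}
Fix $v$ and omit it from the notation. For $t>0$ put
$$
 Y=(I+tR^*R)^{-1},\qquad K=RYR^*=RR^*(I+tRR^*)^{-1}.
$$
Let $\eta_i$ be the eigenvalues of the symmetric matrix
$Z=tY^{1/2}R^*DRY^{1/2}$. We have
$$
 I\pm Z=Y^{1/2}\bigl(I+tR^*(I\pm D)R\bigr)Y^{1/2},
$$
so $I\pm Z$ is positive definite and $|\eta_i|<1$. Taking determinants, we find
that the midpoint gap of $\phi_t$ equals
$$
 -\frac1{2t^2}\sum_i\log(1-\eta_i^2)
       \ge\frac{\tr Z^2}{2t^2}=\frac12\tr(DKDK).
$$
Restoring $v$ and using \eqref{eq:superposition},
\begin{equation}\label{eq:gap}
 \Gamma(R_v,D_v)\ge\int_0^\infty\tr(D_vK_vD_vK_v)\,\frac{dt}{2\sqrt t}.
\end{equation}

\proofpart{Shrinking the three matrices.}
Put $U_v=U_v(t)=W_v(I+tW_v^*W_v)^{-1/2}$. This keeps the singular vectors of
$W_v$ and replaces each singular value $\rho$ by $\rho/\sqrt{1+t\rho^2}$. Hence
$$
 U_v(0)=W_v,\qquad \|U_v\|_\op\le t^{-1/2},\qquad
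 \frac{dU_v}{dt}=-\frac12U_vU_v^*U_v.
$$
Moreover $U_vU_v^*$, $U_{v-1}^*U_{v-1}$ and $K_v$ are the values of
$P(I+tP)^{-1}$ at $W_vW_v^*$, at $W_{v-1}^*W_{v-1}$ and at their sum
$R_vR_v^*$. By \eqref{eq:resolvent} and \eqref{eq:trace-order}, the matrix
$M_v=U_{v-1}D_vU_v$ therefore satisfies
$$
 \|M_v\|_\HS^2=\tr(D_vU_{v-1}^*U_{v-1}D_vU_vU_v^*)\le\tr(D_vK_vD_vK_v).
$$
The function $\theta(t)=\tr(D_0U_0D_1U_1D_2U_2)$ tends to zero as $t\to\infty$.
The product rule and cyclicity of the trace give
$$
 \theta'(t)=-\frac12\sum_v\tr(M_vU_v^*M_{v+1}D_{v+2}),
$$
and so
$$
 |\theta'(t)|\le\frac1{2\sqrt t}\sum_v\|M_v\|_\HS\|M_{v+1}\|_\HS
       \le\frac1{2\sqrt t}\sum_v\tr(D_vK_vD_vK_v).
$$
Integrating over $t>0$ and applying \eqref{eq:gap} gives the stated bound for
$|\theta(0)|$.
\end{proof}

\section{The energy decrement}\label{sec:decrement}

In this section and the next, $S,Q$ are invertible with measurable inverses,
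and $F,G$ take values in $[-1,1]$. Put $w_n(x)=F(S^nx)G(Q^nx)$ for $n\in\Z$, and
\begin{equation}\label{eq:u}
 u_N(d)=\avg_{i,j,k\in J_N}w_{dN+i+j+k}\qquad(N\text{ odd},\ d\in\Z).
\end{equation}
Given a measurable $H:X\to[-1,1]$, we attach to each $x\in X$ three arrays on
$\Z^2$:
$$
 A_0(i,j)=H(S^{-i}Q^{-j}x),\quad
 A_1(j,k)=F(S^{j+k}Q^{-j}x),\quad
 A_2(k,i)=G(S^{-i}Q^{k+i}x).
$$
Their product is $Hw_{i+j+k}$ evaluated at $S^{-i}Q^{-j}x$. Thus
\begin{equation}\label{eq:product}
 \int A_0(i,j)A_1(j,k)A_2(k,i)\,d\mu=\int Hw_{i+j+k}\,d\mu.
\end{equation}
Replacing $x$ by $S^{-a}Q^{-b}x$ translates $(i,j,k)$ by $(a,b,-a-b)$ in all
three arrays. So the arrays are \emph{stationary}: their joint law is invariant
under every translation of $(i,j,k)$ whose coordinates add up to zero. In
particular, the law of a single array is invariant under all translations of
its two indices.

Let $W_v^N$ be the restriction of $A_v/N$ to $J_N\times J_N$, and let
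$R_v^N=[W_v^N\ (W_{v-1}^N)^*]$. The total energy at scale $N$ is the finite
nonnegative number
$$
 \cE_N(H)=\sum_v\int\bigl(\Psi(R_v^N)+4\Psi(W_v^N)\bigr)\,d\mu.
$$

\begin{proposition}\label{prop:decrement}
Let $N$ and $m=2r+1$ be odd positive integers, and let $d\in\Z$ satisfy
$|d|<r$. Then
$$
 \left|\int H\,\Delta^3u_N(d)\,d\mu\right|
       \le m^3\bigl(\cE_N(H)-\cE_{mN}(H)\bigr).
$$
\end{proposition}

\begin{proof}
Call the elements of $\cD=\{-r,\ldots,r\}$ digits; the averages below run over
$\cD$. The interval $L_\bu=J_{mN}$ is the disjoint union of the blocks
$L_a=aN+J_N$, $a\in\cD$. Define diagonal matrices indexed by $L_\bu$ by
$$
 D_0=\operatorname{diag}(\one_{L_{d+1}}-\one_{L_d}),\qquad
 D_1=D_2=\operatorname{diag}(\one_{L_1}-\one_{L_0}).
$$
Expanding the trace and using \eqref{eq:product}, we get
$$
 \int\tr(D_0W_0^{mN}D_1W_1^{mN}D_2W_2^{mN})\,d\mu
       =m^{-3}\int H\,\Delta^3u_N(d)\,d\mu.
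$$
Put $\gamma_v=\int(\Psi(W_v^N)-\Psi(W_v^{mN}))\,d\mu$. In view of
Lemma~\ref{lem:trace}, it is enough to prove for each $v$ that
\begin{equation}\label{eq:vertex}
 \int\Gamma(R_v^{mN},D_v)\,d\mu
 \le\int\bigl(\Psi(R_v^N)-\Psi(R_v^{mN})\bigr)\,d\mu+2\gamma_v+2\gamma_{v-1},
\end{equation}
because the right sides add up to $\cE_N(H)-\cE_{mN}(H)$.

Fix $v$. For $a,b,c\in\cD\cup\{\bu\}$ define
$$
 f_{ab}=\frac{\bigl(A_v(i,j)\bigr)_{i\in L_a,\,j\in L_b}}
             {\sqrt{\#L_a\,\#L_b}},\qquad
 g_{ac}=\frac{\bigl(A_{v-1}(k,i)\bigr)_{i\in L_a,\,k\in L_c}}
             {\sqrt{\#L_a\,\#L_c}},
$$
with $i$ indexing the rows of both matrices, and put
$$
 R_{abc}=[f_{ab}\ g_{ac}],\qquad e(a,b,c)=\int\Psi(R_{abc})\,d\mu.
$$
Then $R_{000}=R_v^N$ and $R_{\bu\bu\bu}=R_v^{mN}$. When $a,b,c$ are digits,
stationarity shows that $e(a,b,c)$ depends only on $a+b+c$.

\proofpart{Splitting the rows.}
The diagonal of $D_v$ takes a constant value $\epsilon_a\in\{-1,0,1\}$ on
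$L_a$, and $\avg_a\epsilon_a=0$. Therefore
$$
 R_{\bu\bu\bu}^*(I\pm D_v)R_{\bu\bu\bu}
       =\avg_a(1\pm\epsilon_a)R_{a\bu\bu}^*R_{a\bu\bu}
$$
is a convex combination of the matrices $R_{a\bu\bu}^*R_{a\bu\bu}$. Apply
Jensen's inequality for $\Phi$ and average over the two signs to obtain
\begin{equation}\label{eq:rows}
 \int\Gamma(R_v^{mN},D_v)\,d\mu\le\avg_ae(a,\bu,\bu)-e(\bu,\bu,\bu).
\end{equation}
In the same way, $f_{\bu\bu}^*f_{\bu\bu}=\avg_af_{a\bu}^*f_{a\bu}$ gives
$\Psi(f_{\bu\bu})\le\avg_a\Psi(f_{a\bu})$. By stationarity,
$\int\Psi(f_{a\bu})\,d\mu$ and $\int\Psi(f_{ab})\,d\mu$ do not depend on the
digits $a,b$. Hence, for all digits $a,b$,
\begin{equation}\label{eq:edge}
 \int\bigl(\Psi(f_{ab})-\Psi(f_{a\bu})\bigr)\,d\mu
 \le\int\bigl(\Psi(f_{00})-\Psi(f_{\bu\bu})\bigr)\,d\mu=\gamma_v.
\end{equation}
The same holds for $g$, with $\gamma_{v-1}$ in place of $\gamma_v$.

\proofpart{Splitting the columns.}
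Fix a digit $a$ and any permutation $\sigma$ of $\cD$. Then
$$
 \bigl(f_{a\bu}f_{a\bu}^*,\ g_{a\bu}g_{a\bu}^*\bigr)
   =\avg_b\bigl(f_{ab}f_{ab}^*,\ g_{a,\sigma b}\,g_{a,\sigma b}^*\bigr),
$$
and $\Psi(R_{abc})=\Phi(f_{ab}f_{ab}^*+g_{ac}g_{ac}^*)$. We apply Jensen's
inequality to this average with the two convex functions of
Lemma~\ref{lem:convex}, and integrate. The first function gives the lower bound
in
\begin{equation}\label{eq:columns}
 0\le\avg_be(a,b,\sigma b)-e(a,\bu,\bu)\le2\gamma_v+2\gamma_{v-1}.
\end{equation}
The second, combined with \eqref{eq:edge} for $f$ and $g$, gives the upper
bound.

\proofpart{Two permutations.}
First take $\sigma b=-b$. Since $e(a,b,-b)=e(a,0,0)$, the lower bound in
\eqref{eq:columns} reads
\begin{equation}\label{eq:reflection}
 e(a,\bu,\bu)\le e(a,0,0)\qquad(a\in\cD).
\end{equation}
Next take the cyclic shift given by $\sigma b=b+r$ for $b\le0$ and
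$\sigma b=b-r-1$ for $b>0$. The sum $b+\sigma b$ takes the values
$-r,-r+2,\ldots,r$ for $b\le0$, and the values $-r+1,-r+3,\ldots,r-1$ for
$b>0$. It thus runs through every digit exactly once, and so
$\avg_be(0,b,\sigma b)=\avg_ae(a,0,0)$. Using \eqref{eq:reflection}, then the
upper bound in \eqref{eq:columns} at $a=0$, and then \eqref{eq:reflection}
again,
$$
 \begin{aligned}
 \avg_ae(a,\bu,\bu)&\le\avg_ae(a,0,0)=\avg_be(0,b,\sigma b)\\
 &\le e(0,\bu,\bu)+2\gamma_v+2\gamma_{v-1}
  \le e(0,0,0)+2\gamma_v+2\gamma_{v-1}.
 \end{aligned}
$$
Substituting this into \eqref{eq:rows} proves \eqref{eq:vertex}.
\end{proof}

\section{Kernel increments and a stopping argument}\label{sec:stopping}

\begin{proposition}\label{prop:series}
For each $d\in\Z$, the series $\sum_{j\ge0}\Delta^3u_{3^j}(d)$ converges almost
everywhere.
\end{proposition}

\begin{proof}
Choose $m=3^k>2|d|+1$. It suffices to treat each residue class of exponents
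modulo $k$ separately. So fix $0\le i<k$, and write
$$
 N_j=3^im^j,\qquad y_j=\Delta^3u_{N_j}(d),\qquad E_j=\cE_{N_j}.
$$
By Proposition~\ref{prop:decrement} with $H=0$, the nonnegative numbers
$E_j(0)$ are nonincreasing. Call their limit $E_\infty$.

Let $0<\delta\le1$. The test function enters $\cE_N$ only through
$\Psi(R_0^N)$, $\Psi(R_1^N)$ and $4\Psi(W_0^N)$. Lemma~\ref{lem:change} applies
to each of these, after exchanging the two blocks in the second case and with
$V=0$ in the third. Integrating its conclusion, we get
\begin{equation}\label{eq:lipschitz}
 |E_j(H)-E_j(H')|\le54\,\delta\,\|H-H'\|_1
       \qquad\text{if }|H|,|H'|\le\delta.
\end{equation}

Fix integers $0\le a<b$. Let $\tau(x)$ be the least $n\in[a,b]$ that maximizes
$|\sum_{a\le j<n}y_j(x)|$, and let $s(x)\in\{-1,1\}$ be the sign of that sum,
with $s=1$ if it is zero. The measurable functions
$$
 H_j=\delta\,s\,\one_{\{j<\tau\}}\qquad(a\le j\le b)
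$$
satisfy $|H_j|\le\delta$, $H_b=0$ and $\sum_{a\le j<b}|H_{j+1}-H_j|\le\delta$.
Proposition~\ref{prop:decrement} and \eqref{eq:lipschitz} now give
$$
 \begin{aligned}
 \frac\delta{m^3}\int\max_{a\le n\le b}\Bigl|\sum_{a\le j<n}y_j\Bigr|\,d\mu
 &=\frac1{m^3}\sum_{a\le j<b}\int H_jy_j\,d\mu
  \le\sum_{a\le j<b}\bigl(E_j(H_j)-E_{j+1}(H_j)\bigr)\\
 &=E_a(H_a)-E_b(0)
     +\sum_{a\le j<b}\bigl(E_{j+1}(H_{j+1})-E_{j+1}(H_j)\bigr)\\
 &\le E_a(0)-E_\infty+108\,\delta^2.
 \end{aligned}
$$
The oscillation $\omega=\limsup_{n,n'\to\infty}|\sum_{j<n}y_j-\sum_{j<n'}y_j|$
is at most $2\sup_{n\ge a}|\sum_{a\le j<n}y_j|$. Letting $b\to\infty$ and then
$a\to\infty$, we conclude that $\int\omega\,d\mu\le216\,m^3\delta$. As $\delta$
can be taken arbitrarily small, $\omega=0$ almost everywhere.
\end{proof}

\section{Recovery of the forward averages}\label{sec:recovery}

The remaining step for bounded inputs concerns a single numerical sequence.

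\begin{lemma}\label{lem:recovery}
Let $(w_n)_{n\in\Z}$ be a sequence in $[-1,1]$, and define $u_N$ by
\eqref{eq:u}. If $\sum_{j\ge0}\Delta^3u_{3^j}(d)$ converges for every $d\in\Z$,
then the means $\bar w_n=(w_1+\cdots+w_n)/n$ converge.
\end{lemma}

\begin{proof}
\proofpart{One convergent combination.}
Let $\zeta$ be a sum of three independent variables uniform on $\{-1,0,1\}$, so
that $\E\zeta=0$ and $\E\zeta^2=2$. For a function $u$ on $\Z$, put
$$
 Tu(d)=\E\,u(3d+\zeta),\qquad
 \lambda(u)=\tfrac54u(0)-\tfrac18\bigl(u(-1)+u(1)\bigr).
$$
Since $J_{3N}$ is the disjoint union of $J_N-N$, $J_N$ and $J_N+N$, we have
$u_{3N}=Tu_N$. The operator $T$ sends $1,d,d^2$ to $1,3d,9d^2+2$, and $\lambda$
takes the values $1,0,-\frac14$ on both triples. So the finite sum
$$
 \lambda(Tu)-\lambda(u)=\sum_d\kappa_d\,u(d)
$$
vanishes on polynomials of degree at most two. This means that $(z-1)^3$
divides the Laurent polynomial $\sum_d\kappa_dz^d$. Equivalently,
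$\lambda(Tu)-\lambda(u)$ is a fixed finite linear combination of the numbers
$\Delta^3u(d)$. By hypothesis,
$\sum_j(\lambda(u_{3^{j+1}})-\lambda(u_{3^j}))$ converges. Hence
$\lambda(u_{3^j})$ has a limit $\alpha$.

\proofpart{All offsets have the same limit.}
The functions $u_{3^j}$ lie in the compact metrizable space $[-1,1]^\Z$. Let
$u$ be any of their limit points. The terms of a convergent series tend to
zero, so $\Delta^3u=0$. Thus $u$ is a bounded polynomial, hence a constant, and
this constant is $\lambda(u)=\alpha$. It follows that $u_{3^j}(d)\to\alpha$ for
every $d$.

\proofpart{Arbitrary lengths.}
Fix an integer $M\ge1$. For $n\ge M$, let $N$ be the power of $3$ with
$MN\le n<3MN$, and put $\ell=\lfloor n/N\rfloor\in[M,3M)$. The blocks $dN+J_N$,
$0\le d<\ell$, tile the interval $\{1,\ldots,\ell N\}-(N+1)/2$. Therefore
$\avg_{0\le d<\ell}u_N(d)$ is an average of means of $w$ over translates of
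$\{1,\ldots,\ell N\}$ by at most $3N/2$. Each such mean is within $3/\ell$ of
$\bar w_{\ell N}$, and $|\bar w_n-\bar w_{\ell N}|\le2/\ell$. So
$$
 |\bar w_n-\alpha|\le\frac5M+\max_{0\le d<3M}|u_N(d)-\alpha|.
$$
The maximum tends to zero as $n\to\infty$, because $N\to\infty$. Since $M$ is
arbitrary, $\bar w_n\to\alpha$.
\end{proof}

\section{Integrable functions}\label{sec:integrable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1}{Bounded inputs.}
By bilinearity, and after a change on a null set, we may assume that $F,G$ take
values in $[-1,1]$. If $S,Q$ are invertible, then at almost every $x$ the series
of Proposition~\ref{prop:series} converge for all $d\in\Z$ at once.
Lemma~\ref{lem:recovery} shows that $B_N(F,G)(x)$ converges at these points.

For general $S,Q$, the random field
$\bigl(F(S^iQ^jx),G(S^iQ^jx)\bigr)_{i,j\ge0}$ has a law invariant under both
coordinate shifts. Translating finite subsets of $\Z^2$ into the quadrant
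therefore defines consistent finite-dimensional distributions. By Kolmogorov's
extension theorem they come from a shift-invariant probability measure on
$([-1,1]^2)^{\Z^2}$. On this space take the two shifts, which are invertible and
commute, and take the two coordinates at the origin as inputs. The resulting
sequence of averages has the same law as $(B_N(F,G))_{N\ge1}$. So the latter
also converges almost everywhere.

\proofstep{2}{General inputs.}
For $F\in L^p$ and $G\in L^q$, put
$$
 \Omega(F,G)=\limsup_{N,N'\to\infty}|B_N(F,G)-B_{N'}(F,G)|.
$$
Let $F^\sharp=\lim_N(N^{-1}\sum_{n=1}^N|F|^p\circ S^n)^{1/p}$ if $p<\infty$, and
$F^\sharp=\|F\|_\infty$ if $p=\infty$. By Theorem~\ref{thm:birkhoff},
$F^\sharp$ exists almost everywhere and $\|F^\sharp\|_p=\|F\|_p$. Define
$G^\sharp$ in the same way from $Q$ and $q$. As $1/p+1/q\le1$, H\"older's
inequality applies both to averages over $n$ and to $\mu$. It gives
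$\Omega(F,G)\le2F^\sharp G^\sharp$ almost everywhere, and then
$$
 \int\Omega(F,G)\,d\mu\le2\|F\|_p\|G\|_q.
$$
If $F',G'$ are bounded, then $\Omega(F',G')=0$ almost everywhere by Step~1.
Hence $\Omega(F,G)\le\Omega(F-F',G)+\Omega(F',G-G')$, and
$$
 \int\Omega(F,G)\,d\mu\le2\|F-F'\|_p\|G\|_q+2\|F'\|_p\|G-G'\|_q.
$$
Bounded functions are dense in $L^p(\mu)$ and $L^q(\mu)$, trivially so for an
infinite exponent. The right side can therefore be made arbitrarily small. Thus
$B_N(F,G)(x)$ is a Cauchy sequence for almost every $x$.
\end{proof}

\section*{Note on related work}

Theorem~\ref{thm:main} is due to \cite{Lean} and \cite{GXZ}; only the proof is
offered as new. We know the formalization \cite{Lean} through the account in
\cite{GXZ}, according to which it came first and proceeds through real flows
and a suspension.

The energy $\Psi(R_v)$, the bound for a cyclic trace in terms of its convexity,
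and the estimate by row and column lengths behind Lemma~\ref{lem:change} come
from \cite{OAIMax}. Up to the constant, Lemma~\ref{lem:trace} is the
combination of the mixed trace estimate and the midpoint gap of
\cite{OAIDyadic}. Applying Jensen's inequality to the rows and then to the
columns is the method of that paper, and it is the closest precedent for
Section~\ref{sec:decrement}. Rescaling the test function and using auxiliary
energies of a single matrix both occur in \cite{OAIAnnular}. The three orbit
arrays are those of \cite{GXZ}, and the functional $\lambda$ is a discrete
counterpart of the even Gaussian kernel used there. The trace representation of
triangular forms appears in \cite{KTZ}, and telescoping energies for entangled
forms go back to Kova\v c~\cite{Kovac}. Integral representations such as
\eqref{eq:superposition} are standard in matrix analysis, and the cyclic shift
$\sigma$ is familiar from the construction of magic rectangles.

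The present proof shortens that of \cite{GXZ} in three places.
\begin{enumerate}
\item The comparison of two permutations in Proposition~\ref{prop:decrement}
replaces the Gaussian heat flow. This also removes the differentiations under
the integral, the integrations by parts, the pinching lemma and the narrowing
of variances.
\item Lemma~\ref{lem:trace} is proved by shrinking singular values, and every
matrix that we invert is at least $I$. No calculus on supports or across
changes of rank is required.
\item The energy is an integral over $X$ from the start, so nothing has to be
transferred. Lemma~\ref{lem:recovery} replaces the Hahn--Banach approximation of
the averaging kernel.
\end{enumerate}
The method of \cite{GXZ} also yields variation inequalities for smooth
averages, which we do not reprove.

\section*{Declaration of AI use}
This paper, including its proofs, was written by an AI model. It has not been
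refereed or formally verified.

\end{document}
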